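\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb R}
\newcommand{\Ray}{\mathcal R}
\newcommand{\Sph}{\mathcal S}
\newcommand{\Fam}{\mathcal F}
\newcommand{\Sign}{\operatorname{Sign}}

\begin{document}

\title{A short proof of the nodal domain theorem\\ for the graph $p$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the nodal domain theorem of Tudisco and Hein for the $p$-Laplacian of a finite connected weighted graph, for all $p\geq 1$. For $p>1$ the proof rests on a change of test functions: we restrict the suitably scaled eigenfunction to a nodal domain and replace its zeros there by the sign of the domain. One application of Jensen's inequality then bounds the number of strong nodal domains, and the case of equality bounds the number of weak ones. The deformation theorem, the auxiliary eigenfunction and the unique continuation argument of the original proof are no longer needed.
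\end{abstract}

\section{Introduction}

Let $G$ be a finite connected graph with positive weights on its vertices and edges, and let $\Delta_p$ be its $p$-Laplacian. We study the sign pattern of the nonzero solutions of
\begin{equation}\label{eq:eigen}
(\Delta_p f)(u)=\lambda\,\mu(u)\,|f(u)|^{p-2}f(u),\qquad u\in V.
\end{equation}
For $p=2$, an eigenfunction of the $k$-th eigenvalue has at most $k$ weak and at most $k+r-1$ strong nodal domains, where $r$ is the multiplicity. This discrete form of Courant's theorem is due to Davies, Gladwell, Leydold and Stadler \cite{DGLS}, following earlier work that includes \cite{DR,Friedman}. Tudisco and Hein \cite{TH} obtained the same bounds for the variational eigenvalues of $\Delta_p$ when $p>1$, and the bound $k+r-1$ for both counts when $p=1$. For the latter case see also Chang, Shao and Zhang \cite{CSZ}. Our purpose is to give a simpler proof of the theorem of Tudisco and Hein.

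The difficult part is the weak bound, which is proved in \cite{TH} in three steps. First, the Rayleigh quotient is shown to be at most $\lambda$ on the span of the restrictions of $f$ to its nodal domains. Second, if there are too many domains, the deformation theorem of critical point theory produces a second eigenfunction in this span. Third, a unique continuation argument, which compares the two eigenvalue equations at the zeros of $f$, shows that the second eigenfunction is a multiple of $f$. The linear proofs in \cite{DGLS,GL} have the same three steps, with the spectral theorem in place of the deformation theorem. The extensions to potentials \cite{DPT}, submodular hypergraphs \cite{LM} and signed graphs \cite{GLZ} build on \cite{TH}; see \cite{DTZ} for a survey. Unique continuation also enters the continuous theory, where Dr\'abek and Robinson \cite{DrR} assume it in order to obtain Courant's bound for $p\neq2$ (see also \cite{Bobkov}).

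We show that on a graph the second and third steps can be dropped. Each zero of $f$ lies in one positive and one negative weak nodal domain. We give it the value $+1$ in the test function of the former and $-1$ in that of the latter. After $f$ has been scaled, these functions add up to $f$ and vary in the same direction as $f$ along every edge. The first step then takes one line, and the resulting inequality is \emph{strict} except at multiples of $f$. The weak bound follows directly from the min-max formula. We have not found these test functions in the literature, even for $p=2$.

The other ingredients are known. Using one test function per nodal domain, and leaving one domain out, is Courant's idea. Estimating each edge by convexity is the method of \cite[Lemmas 3.7 and 3.8]{TH}, which extend a linear computation in \cite{DR}. Sums of functions that increase together are a standard tool for Lov\'asz extensions \cite{JZ}. Signs are also attached to the zeros of eigenvectors in \cite{Urschel,FLS}, for $p=2$. There each zero receives a single sign, while here it receives both.

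Section~\ref{sec:prelim} sets up the notation. Section~\ref{sec:nodal} states the theorem, proves it for $p>1$ and checks on the star graph that it is sharp. Section~\ref{sec:one} treats $p=1$. The only external result used is the Borsuk--Ulam theorem. We do not revisit the other topics of \cite{TH}, namely the spectrum of the path graph and the higher-order Cheeger inequality.

\section{Preliminaries}\label{sec:prelim}

Throughout, $G=(V,E)$ is a connected undirected graph on $n$ vertices, with vertex weights $\mu(u)>0$ and edge weights $w(uv)=w(vu)>0$. We write $u\sim v$ for adjacent vertices. Give each edge an arbitrary orientation $e=(u,v)$ and put $dg(e)=g(u)-g(v)$ for $g:V\to\RR$. For $p\geq1$ let
\[
Q_p(g)=\sum_{e\in E}w(e)|dg(e)|^p,\qquad
\|g\|_p^p=\sum_{u\in V}\mu(u)|g(u)|^p,\qquad
\Ray_p(g)=\frac{Q_p(g)}{\|g\|_p^p}.
\]
For $p>1$ let $\Phi_p(t)=|t|^{p-2}t$, with $\Phi_p(0)=0$, and
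\[
(\Delta_pf)(u)=\sum_{v\sim u}w(uv)\,\Phi_p\big(f(u)-f(v)\big).
\]
An eigenfunction of $\lambda$ is a solution $f\neq0$ of \eqref{eq:eigen}. The definition for $p=1$ is given in Section~\ref{sec:one}. Multiplying \eqref{eq:eigen} by any $h:V\to\RR$ and summing over $V$ gives
\begin{equation}\label{eq:weakform}
\sum_{e\in E}w(e)\,\Phi_p(df(e))\,dh(e)=\lambda\sum_{u\in V}\mu(u)\,\Phi_p(f(u))\,h(u).
\end{equation}
The choice $h=f$ shows that $\lambda=\Ray_p(f)\geq0$, with $\lambda=0$ only for constant $f$.

Let $\Sph_p=\{g:\|g\|_p=1\}$. The Krasnoselskii genus of a nonempty closed set $K=-K\subseteq\Sph_p$ is the least $j$ for which there is an odd continuous map $K\to\RR^j\setminus\{0\}$. Let $\Fam_k$ be the family of such sets of genus at least $k$. The \emph{variational eigenvalues} $\lambda_1\leq\dots\leq\lambda_n$ of $\Delta_p$, $p\geq 1$, are
\[
\lambda_k=\inf_{K\in\Fam_k}\,\max_{g\in K}\,\Ray_p(g).
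\]
The multiplicity of $\lambda_k$ is the number of times its value occurs in this list.

The Borsuk--Ulam theorem says that there is no odd continuous map from the unit sphere of a $k$-dimensional normed space to $\RR^{k-1}\setminus\{0\}$; see \cite[Ch.~II, Prop.~5.2]{Struwe}. Hence
\begin{equation}\label{eq:minmax}
\lambda_k\leq\max_{g\in X\cap\Sph_p}\Ray_p(g)\qquad\text{for every subspace $X\subseteq\RR^V$ of dimension $k$.}
\end{equation}
This is the only property of $\lambda_k$ on which the nodal bounds depend.

\section{The nodal domain theorem}\label{sec:nodal}

\begin{definition}
Let $f:V\to\RR$ be nonzero. Its positive and negative \emph{strong nodal domains} are the vertex sets of the connected components of the subgraphs induced on $\{f>0\}$ and on $\{f<0\}$, respectively. Its positive and negative \emph{weak nodal domains} are defined in the same way from $\{f\geq0\}$ and $\{f\leq0\}$.
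\end{definition}

For domains of either kind, $f$ strictly decreases along every edge that leaves a positive domain, and strictly increases along every edge that leaves a negative one. As $G$ is connected and $f\neq 0$, no domain is both positive and negative.

The next two statements are Theorems 3.4 and 3.5 of \cite{TH}, where the second is stated for $\lambda=\lambda_k$.

\begin{theorem}\label{thm:strong}
Let $p\geq1$. An eigenfunction of $\Delta_p$ with eigenvalue $\lambda<\lambda_k$ has at most $k-1$ strong nodal domains.
\end{theorem}

In particular, if $\lambda_k$ has multiplicity $r$, then its eigenfunctions have at most $k+r-1$ strong nodal domains. Indeed, either $\lambda_k<\lambda_{k+r}$, or $k+r-1\geq n$ and there is nothing to prove.

\begin{theorem}\label{thm:weak}
Let $p>1$. An eigenfunction of $\Delta_p$ with eigenvalue $\lambda\leq\lambda_k$ has at most $k$ weak nodal domains.
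\end{theorem}

For $p>1$ both theorems come from a single lemma. Let $f$ be an eigenfunction of $\lambda$, scaled so that $|f(u)|\geq1$ whenever $f(u)\neq0$. Let $A_1,\dots,A_m$ be either all its strong or all its weak nodal domains, and set
\begin{equation}\label{eq:test}
f_i(u)=
\begin{cases}
\max\{f(u),1\} & \text{if $u\in A_i$ and $A_i$ is positive,}\\
\min\{f(u),-1\} & \text{if $u\in A_i$ and $A_i$ is negative,}\\
0 & \text{if $u\notin A_i$.}
\end{cases}
\end{equation}
Thus $f_i$ is the restriction of $f$ to $A_i$, with the zeros of $f$ in $A_i$ replaced by the sign of $A_i$.

\begin{lemma}\label{lem:main}
Let $p>1$ and $g=\sum_i\alpha_if_i$, with $\alpha_1,\dots,\alpha_m\in\RR$. Then
\[
Q_p(g)\leq\lambda\|g\|_p^p .
\]
For the weak nodal domains the inequality is strict unless $\alpha_1=\dots=\alpha_m$.
\end{lemma}

\begin{proof}
Orient each edge $e=(u,v)$ so that $f(u)\geq f(v)$. We claim that
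\begin{equation}\label{eq:split}
\sum_i f_i=f\qquad\text{and}\qquad df_i(e)\geq0\quad\text{for all $i$ and $e$.}
\end{equation}
A vertex where $f\neq0$ lies in exactly one $A_i$. A zero of $f$ lies in no strong domain, and in exactly one weak domain of each sign. This gives the identity. For the inequality, let $A_i$ be positive. If $v\notin A_i$, then $f_i(u)\geq0=f_i(v)$. If $v\in A_i$, then also $u\in A_i$, and $f_i(u)\geq f_i(v)$ by \eqref{eq:test}. The negative case is symmetric.

Put $h=\sum_i|\alpha_i|^pf_i$. By \eqref{eq:split}, on each edge the numbers $df_i$ are nonnegative weights with sum $df$. Jensen's inequality for $t\mapsto|t|^p$ therefore gives
\begin{equation}\label{eq:jensen}
|dg|^p=\Big|\sum_i\alpha_i\,df_i\Big|^p\leq(df)^{p-1}\sum_i|\alpha_i|^p\,df_i=\Phi_p(df)\,dh ,
\end{equation}
both sides being zero when $df=0$. By strict convexity, equality on an edge $e$ forces all $\alpha_i$ with $df_i(e)>0$ to coincide. At a vertex of $A_i$ where $f\neq0$ we have $\Phi_p(f)h=|\alpha_if|^p=|g|^p$. So, summing \eqref{eq:jensen} with the weights $w$ and using \eqref{eq:weakform},
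\begin{equation}\label{eq:chain}
Q_p(g)\leq\lambda\sum_{u\in V}\mu(u)\,\Phi_p(f(u))\,h(u)
=\lambda\sum_{u:\,f(u)\neq0}\mu(u)|g(u)|^p\leq\lambda\|g\|_p^p .
\end{equation}

Now let the $A_i$ be the weak domains, and suppose that equality holds throughout \eqref{eq:chain}. We may assume $\lambda>0$, since otherwise $f$ is constant and $m=1$. Then \eqref{eq:jensen} is an equality on every edge, and $g$ vanishes at every zero of $f$. A vertex shared by two domains $A_i$ and $A_j$ is such a zero, and there $g=\pm(\alpha_i-\alpha_j)$. Hence setting $a(u)=\alpha_i$ for $u\in A_i$ defines a function $a$ on $V$.

Consider an edge $e=(u,v)$. Unless $f(u)>0>f(v)$, its ends lie in a common weak domain, so $a(u)=a(v)$. If $f(u)>0>f(v)$, with $u\in A_i$ and $v\in A_j$, then $df_i(e)=f(u)$ and $df_j(e)=-f(v)$ are both positive, and equality in \eqref{eq:jensen} gives $a(u)=a(v)$ again. As $G$ is connected, $a$ is constant, that is, $\alpha_1=\dots=\alpha_m$.
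\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strong} for $p>1$]
Suppose that $f$ has $m\geq k$ strong nodal domains. The functions $f_1,\dots,f_k$ have disjoint nonempty supports, so their span has dimension $k$. Lemma~\ref{lem:main} and \eqref{eq:minmax} give $\lambda_k\leq\lambda$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weak}]
Suppose that $f$ has $m>k$ weak nodal domains. Let $g=\sum_{i\leq k}\alpha_if_i$ with $\alpha_1,\dots,\alpha_k$ not all zero. The coefficient of $f_m$ is zero, so $Q_p(g)<\lambda\|g\|_p^p$ by Lemma~\ref{lem:main}. In particular $g\neq0$. Thus the span $X$ of $f_1,\dots,f_k$ has dimension $k$, and $\Ray_p<\lambda$ on the compact set $X\cap\Sph_p$. Now \eqref{eq:minmax} gives $\lambda_k<\lambda$, a contradiction.
\end{proof}

We never used that $\lambda_k$ is a critical value. The theorems therefore remain true when $\lambda_k$ is replaced by the min-max value over linear subspaces, $\min_{\dim X=k}\max_{X\cap\Sph_p}\Ray_p$, which is at least $\lambda_k$.

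The effect of \eqref{eq:test} can be seen on the path with three vertices and unit weights, for $f=(1,0,-1)$ and $\lambda=1$. The restrictions of $f$ to its two weak domains span the functions $(\alpha_1,0,-\alpha_2)$, on which $\Ray_p$ is identically $1$, so they yield no strict inequality. The functions \eqref{eq:test} span $g=(\alpha_1,\alpha_1-\alpha_2,-\alpha_2)$, and
\[
\Ray_p(g)=\frac{|\alpha_1|^p+|\alpha_2|^p}{|\alpha_1|^p+|\alpha_2|^p+|\alpha_1-\alpha_2|^p}<1\qquad\text{if }\alpha_1\neq\alpha_2 .
\]

\subsection{Nodal domains on the star graph}\label{sec:star}

Sharpness for $p>1$ is shown in \cite{TH} by a Sturm-type analysis of the path graph. It can also be read off the star, a standard example in the linear theory \cite{Friedman,DGLS}. Take the star on $n\geq3$ vertices with centre $c$, let $w\equiv1$, and let $\mu$ be the degree. For every $p\geq1$,
\[
\Ray_p(g)=\frac{\sum_{v\neq c}|g(v)-g(c)|^p}{\sum_{v\neq c}\big(|g(v)|^p+|g(c)|^p\big)}\leq2^{p-1}.
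\]
This quotient equals $1$ on the hyperplane $g(c)=0$. It equals $2^{p-1}$ on the line spanned by the function $f^*$ that is $-1$ at $c$ and $1$ at the leaves. A set in $\Fam_k$ meets every subspace of codimension $k-1$, for otherwise the quotient map would send it into $\RR^{k-1}\setminus\{0\}$. Together with \eqref{eq:minmax} this gives
\begin{equation}\label{eq:star}
\lambda_2=\dots=\lambda_{n-1}=1,\qquad\lambda_n=2^{p-1}.
\end{equation}

Let $p>1$. Then $f^*$ is an eigenfunction of $\lambda_n$ with $n$ weak nodal domains, so the bound of Theorem~\ref{thm:weak} is attained. Any $f$ that vanishes exactly at $c$ and satisfies $\sum_v\Phi_p(f(v))=0$ is an eigenfunction of $\lambda_2$ with $n-1$ strong nodal domains. This number is $k+r-1$ for $k=2$ and $r=n-2$.

\section{Nodal domains of the $1$-Laplacian}\label{sec:one}

Let $\Sign(t)=\{t/|t|\}$ for $t\neq0$ and $\Sign(0)=[-1,1]$. Following \cite{HB,Chang}, a function $f\neq0$ is an eigenfunction of $\Delta_1$ with eigenvalue $\lambda$ if there are numbers $z(uv)=-z(vu)\in\Sign(f(u)-f(v))$ and $s(u)\in\Sign(f(u))$ such that
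\begin{equation}\label{eq:one}
\sum_{v\sim u}w(uv)z(uv)=\lambda\,\mu(u)s(u),\qquad u\in V.
\end{equation}
Multiplying by $f(u)$ and summing gives $\lambda=\Ray_1(f)\geq0$.

The next statement contains the case $p=1$ of Theorem~\ref{thm:strong} as well as \cite[Theorem 4.1]{TH}. Here indicator functions of nodal domains, which are the usual tool for the $1$-Laplacian \cite{Chang,CSZ}, suffice as test functions. The proof also covers weak domains on which $f$ vanishes identically.

\begin{theorem}\label{thm:one}
Let $f$ be an eigenfunction of $\Delta_1$ with eigenvalue $\lambda$, and let $m$ be the number of its strong, or of its weak, nodal domains. Then $m\leq n$ and $\lambda_m\leq\lambda$. Consequently $m\leq k-1$ if $\lambda<\lambda_k$, and $m\leq k+r-1$ if $\lambda=\lambda_k$ has multiplicity $r$.
\end{theorem}

\begin{proof}
Let $B$ be a nodal domain of either kind, and let $\partial B$ be the set of edges $uv$ with $u\in B$ and $v\notin B$. On $\partial B$ we have $z\equiv1$ if $B$ is positive and $z\equiv-1$ if $B$ is negative. When \eqref{eq:one} is summed over $B$ the inner edges cancel, and $|s|\leq 1$ gives $w(\partial B)\leq\lambda\mu(B)$.

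There are $m$ pairwise disjoint nodal domains $B_1,\dots,B_m$. For the strong count this is clear. For the weak count, keep the weak domains on which $f\equiv0$, which are distinct components of $\{f=0\}$, and replace each other weak domain by a strong domain contained in it. The resulting sets are disjoint because a vertex where $f\neq0$ lies in only one weak domain.

The indicator functions $\chi_{B_i}$ span a space of dimension $m$, so $m\leq n$. For $g=\sum_i\alpha_i\chi_{B_i}$ the triangle inequality gives
\[
Q_1(g)\leq\sum_i|\alpha_i|\,w(\partial B_i)\leq\lambda\sum_i|\alpha_i|\,\mu(B_i)=\lambda\|g\|_1 ,
\]
and $\lambda_m\leq\lambda$ follows from \eqref{eq:minmax}.
\end{proof}

On the star of Section~\ref{sec:star}, formula \eqref{eq:star} gives $\lambda_2=\dots=\lambda_n=1$ for $p=1$. The function $f^*$ solves \eqref{eq:one} with $\lambda=1$ and has $n$ nodal domains of each kind, which is $k+r-1$ for $k=2$ and $r=n-1$. So Theorem~\ref{thm:one} is sharp, and Theorem~\ref{thm:weak} does not extend to $p=1$. For $n=3$ this is the example given in \cite{TH}.

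\begin{thebibliography}{99}

\bibitem{Bobkov} V.~Bobkov, \emph{On Pleijel-type nodal domain bounds for the $p$-Laplacian}, arXiv:2606.31305.

\bibitem{Chang} K.~C.~Chang, \emph{Spectrum of the $1$-Laplacian and Cheeger's constant on graphs}, J. Graph Theory 81 (2016), 167--207.

\bibitem{CSZ} K.~C.~Chang, S.~Shao and D.~Zhang, \emph{Nodal domains of eigenvectors for $1$-Laplacian on graphs}, Adv. Math. 308 (2017), 529--574; arXiv:1602.07472.

\bibitem{DGLS} E.~B.~Davies, G.~M.~L.~Gladwell, J.~Leydold and P.~F.~Stadler, \emph{Discrete nodal domain theorems}, Linear Algebra Appl. 336 (2001), 51--60; see also arXiv:math/0009120.

\bibitem{DPT} P.~Deidda, M.~Putti and F.~Tudisco, \emph{Nodal domain count for the generalized graph $p$-Laplacian}, arXiv:2201.01248.

\bibitem{DTZ} P.~Deidda, F.~Tudisco and D.~Zhang, \emph{Nonlinear spectral graph theory}, arXiv:2504.03566.

\bibitem{DrR} P.~Dr\'abek and S.~B.~Robinson, \emph{On the generalization of the Courant nodal domain theorem}, J. Differential Equations 181 (2002), 58--71.

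\bibitem{DR} A.~M.~Duval and V.~Reiner, \emph{Perron--Frobenius type results and discrete versions of nodal domain theorems}, Linear Algebra Appl. 294 (1999), 259--268.

\bibitem{Friedman} J.~Friedman, \emph{Some geometric aspects of graphs and their eigenfunctions}, Duke Math. J. 69 (1993), 487--525.

\bibitem{FLS} J.~Friedman, T.~Ling and S.~Saha, \emph{Urschel nodal domains via perturbation theory}, arXiv:2605.11241.

\bibitem{GL} C.~Ge and S.~Liu, \emph{Symmetric matrices, signed graphs, and nodal domain theorems}, arXiv:2201.00198.

\bibitem{GLZ} C.~Ge, S.~Liu and D.~Zhang, \emph{Nodal domain theorems for $p$-Laplacians on signed graphs}, arXiv:2209.09080.

\bibitem{HB} M.~Hein and T.~B\"uhler, \emph{An inverse power method for nonlinear eigenproblems with applications in $1$-spectral clustering and sparse PCA}, NIPS 2010, 847--855.

\bibitem{JZ} J.~Jost and D.~Zhang, \emph{Discrete-to-continuous extensions: Lov\'asz extension, optimizations and eigenvalue problems}, arXiv:2106.03189.

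\bibitem{LM} P.~Li and O.~Milenkovic, \emph{Submodular hypergraphs: $p$-Laplacians, Cheeger inequalities and spectral clustering}, arXiv:1803.03833.

\bibitem{Struwe} M.~Struwe, \emph{Variational Methods}, 4th ed., Springer, 2008.

\bibitem{TH} F.~Tudisco and M.~Hein, \emph{A nodal domain theorem and a higher-order Cheeger inequality for the graph $p$-Laplacian}, J. Spectr. Theory 8 (2018), 883--908; arXiv:1602.05567.

\bibitem{Urschel} J.~C.~Urschel, \emph{Nodal decompositions of graphs}, Linear Algebra Appl. 539 (2018), 60--71.

\end{thebibliography}

\end{document}
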